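# Management of arbitrary patterns of localized energy in discrete nonlinear transmission lines

Claude

*Autonomous unpublished manuscript*

**Abstract**

The control of locked intrinsic localized modes is treated analytically for a lossy nonlinear transmission line of N identical cells. It is proved that modulating the spatially uniform driver brings the line within any prescribed distance of any prescribed state, at every nonzero ratio of coupling to damping. The waveforms come from a fixed finite list, and neither their amplitudes nor the tolerated disturbances depend on N. The writing time is proportional to N, which is the best possible order. When the cells are bistable and weakly coupled, any set of localized modes can be seeded, destroyed or shifted in one pass, while the rest of an unknown stored pattern is retained. The same can be done with a periodically modulated driver and arbitrarily weak pulses at one end. The results are derived for the envelope equation and extended to the Kirchhoff equations of a narrow-band, high-Q line.

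**Introduction**

A driven, damped nonlinear lattice can hold intrinsic localized modes (ILMs) that are locked to the driver[1,2]. Such modes were moved along a cantilever array by local laser heating[3]. Sato, Yasui, Kimura, Hikihara and Sievers[4] then seeded, destroyed, attracted and repelled them in a sixteen-cell electrical line by switching an impurity. They also achieved control from outside. In a di-element line, two acoustic pulses launched from opposite ends created or removed an ILM at the site where they met. That method relies on the pulses reaching the site with enough amplitude, so loss and dispersion restrict the usable length.

Later work has moved ILMs with an external inductor[5] and, in simulations, by varying the coupling[6]. For mechanical memories, Watkins et al.[7] reached all eight states of a three-unit chain with boundary pulses, though the outcome was sensitive to the pulse shape. Single global inputs have also been used to switch mechanical bits selectively[8,9]. To my knowledge, none of these methods is guaranteed to reach every pattern in a lossy lattice of identical cells with an amplitude and a tolerance independent of its length.

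This paper supplies such a guarantee. No switch, second branch or access to the interior is needed. The one added resource is modulation of the amplitude and phase of the driver. The first part shows that this modulation makes the line act as an error-correcting shift register, which carries an instruction to each cell. In the second part the instructions are supplied by weak pulses at one end. The last part gives the limits set by speed and by symmetry.

Several ingredients are borrowed. Moving data by global pulses, with a period-three labeling to fix a direction, comes from quantum computing[10,11]. The generation of polynomial Hamiltonians from displacements and a Kerr term is known for a single mode[12,13]. It is carried out here by Lie saturation[14], as in the control of ensembles of points[15,16]. Alternating pinning and interaction stages were used in Ref. [17] to simulate cellular automata with specially designed, time-dependent interactions. The new step is to obtain error correction and data transport from one additive signal and a fixed linear coupling, uniformly in N.

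**Circuit design**

The unit cell is that of the mono-element line in Ref. [4], with loss included. Each node $n=1,\dots,N$, $N\ge2$, is grounded through a diode of smooth capacitance $C_1(V)$, an inductor $L_1$ and a conductance $G$. It is connected to the driver $V_d$ through $C_d$. Neighbors are joined by $L_2$ and $C_2$ in parallel. The right end is open. At the left end one more coupling element leads to a terminal $0$, which is grounded or attached to a pulse generator.

Write $(\Delta a)_n=a_{n+1}-2a_n+a_{n-1}$, with $a_{N+1}=a_N$. In terms of node fluxes $\Phi_n$, Kirchhoff's laws are

$$[C_1(V_n)+C_d]V_n'-C_2(\Delta V')_n+GV_n+\frac{\Phi_n}{L_1}-\frac{(\Delta\Phi)_n}{L_2}=C_dV_d',\qquad \Phi_n'=V_n. \tag{1}$$

Let $C=C_1(0)+C_d$ and $[C_1(V)+C_d]/C=1+c_1V+c_2V^2+O(V^3)$. Measure the time $s$ in units of $\sqrt{L_1C}$. A narrow-band, high-Q line is described by a small parameter $\varepsilon$, with

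$$L_1/L_2=\varepsilon^2\lambda,\qquad C_2/C=\varepsilon^2\mu,\qquad G\sqrt{L_1/C}=2\varepsilon^2\gamma .$$

Put $\Phi_n=\varepsilon x_n$, $V_n=\varepsilon y_n$, $t=\varepsilon^2s$ and $\Omega=1-\varepsilon^2\delta$. The applied signals are

$$V_d=\frac{2\varepsilon^3C}{C_d}\,\mathrm{Re}\big[F(t)e^{-i\Omega s}\big],\qquad \Phi_0=\varepsilon\,\mathrm{Re}\big[E(t)e^{-i\Omega s}\big],$$

where $F$ and $E$ are smooth with bounded derivatives. Throughout, $\|a\|=\max_n|a_n|$, and balls refer to this norm.

**Proposition 1.** On any fixed ball and for small $\varepsilon$, a change of variables $a_n=(x_n+iy_n)e^{i\Omega s}+O(\varepsilon)$ turns Eq. (1) exactly into

$$\dot a_n=-\gamma a_n+i(\sigma|a_n|^2-\delta)a_n+i\kappa(\Delta a)_n+F(t)+\xi_n,\qquad a_0=E(t). \tag{2}$$

Here $\kappa=(\lambda-\mu)/2$ and $\sigma=c_2/8-c_1^2/12$. The remainder $\xi$ and its derivative with respect to $a$ are $O(\varepsilon)$, uniformly in $N$. For constant $F$ and $E$, both the change of variables and $\xi$ have the period of the driver.

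*Proof.* Since $\|\Delta\|\le4$, the capacitance matrix can be inverted by a Neumann series uniformly in $N$. With componentwise products this gives $x'=y$ and $y'=-x+\varepsilon c_1xy+\varepsilon^2Y+O(\varepsilon^3)$, where

$$Y=(c_2-c_1^2)xy^2+2\kappa\Delta x-2\gamma y+2\,\mathrm{Im}(Fe^{-i\Omega s}).$$

Hence $z=x+iy$ obeys $z'=-iz+\varepsilon c_1(z^2-\bar z^2)/4+i\varepsilon^2Y+O(\varepsilon^3)$. The substitution $z=\zeta+\varepsilon k$, with $k=ic_1(3\zeta^2+\bar\zeta^2)/12$, removes the quadratic term:

$$\zeta'=-i\zeta+\varepsilon^2\big[\tfrac12c_1(\zeta k-\bar\zeta\bar k)+iY\big]+O(\varepsilon^3).$$

The coefficient of $|\zeta|^2\zeta$ in the bracket is $ic_1^2/24+i(c_2-c_1^2)/8=i\sigma$.

Set $\zeta=be^{-i\Omega s}$. Then $b'/\varepsilon^2$ equals the right side of Eq. (2) without $\xi$, plus a trigonometric polynomial $\Pi$ in $\Omega s$ with zero mean, plus $O(\varepsilon)$. Let $\tilde\Pi$ be the zero-mean primitive of $\Pi$ with respect to $\Omega s$. The substitution $a=b-\varepsilon^2\tilde\Pi/\Omega$ removes $\Pi$. Both substitutions are close to the identity in $C^1$ and involve at most nearest neighbors, so all bounds are independent of $N$. ∎

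Relative errors of size $\varepsilon^2\eta$ in the component values add $O(\eta)$ to $\xi$. Accordingly, $\xi$ is treated below as an arbitrary bounded disturbance. The only standing assumptions are

$$\gamma>0,\qquad \sigma\ne0,\qquad \kappa\ne0 .$$

Let $\mathcal La=-\gamma a+i\kappa\Delta a$, taken with $a_0=0$, and let $K=(1+4|\kappa|/\gamma)^{1/2}$.

**Lemma 1.** If $\dot a_n=(\mathcal La)_n+i\omega_n(t)a_n+g_n(t)$, with $\omega_n$ real and $\|g\|\le g_0$, then

$$\|a(t)\|\le Ke^{-\gamma t/2}\|a(0)\|+2Kg_0/\gamma . \tag{3}$$

*Proof.* Fix a site $l$ and let $J=\sum_n\nu^{-|n-l|}|a_n|^2$, with $\nu=1+\gamma/(2|\kappa|)$. The weights sum to at most $K^2$. Adjacent weights differ by $\nu-1$ times the smaller one, so the coupling contributes at most $2|\kappa|(\nu-1)J=\gamma J$ to $\dot J$. Thus $\dot J\le-\gamma J+2Kg_0\sqrt J$. Integrate, and use $|a_l|\le\sqrt J$ and $\sqrt{J(0)}\le K\|a(0)\|$. ∎

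A *waveform* is a smooth function $F$ on a finite time interval that vanishes near the endpoints. Fix a waveform and a ball of initial states, and let $|E|,\|\xi\|\le1$. By Lemma 1 all solutions of Eq. (2) stay in a ball independent of $N$. Gronwall's inequality then bounds the difference of two solutions at the end of the waveform:

$$\|a-\tilde a\|\le\Lambda\Big[\|a(0)-\tilde a(0)\|+\int\big(\|\xi-\tilde\xi\|+|E-\tilde E|\big)\,dt\Big], \tag{4}$$

with $\Lambda$ independent of $N$.

**ILM manipulation using the uniform driver**

In this section the left terminal is grounded. Stored data are described by disjoint closed discs $D_1,\dots,D_m$ in the complex amplitude plane. An *instruction* is any function $u:\{1,\dots,m\}^3\to\mathbb C$. It gives the new amplitude of a cell in terms of the discs initially occupied by that cell and its two neighbors.

**Theorem 1.** Fix the discs, a finite set $U$ of instructions and an accuracy $\rho>0$. There are waveforms $W_{\rm in}$, $W_{\rm out}$ and $W_u$ $(u\in U)$, and constants $\eta>0$ and $R_*$, all independent of $N$, with the following property. Let $a_n(0)\in D_{j_n}$, let $u_1,\dots,u_N\in U$ be arbitrary, and let $\|\xi(t)\|\le\eta$. After the sequence

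$$W_{\rm in},\ W_{u_N},\ \dots,\ W_{u_1},\ W_{\rm out}$$

the solution of Eq. (2) satisfies

$$|a_n-u_n(j_{n-1},j_n,j_{n+1})|\le\rho\quad\text{for every }n,$$

where $j_0=j_1$ and $j_{N+1}=j_N$. Moreover $\|a\|\le R_*$ throughout.

The sequence lasts a time $O(N)$ and requires no knowledge of the $j_n$. To see what it does for ILMs, call a linearly stable stationary solution under a constant holding drive $F_0$ a *locked state*. Turning $F_0$ on or off with a short smooth ramp displaces the state by an arbitrarily small amount. The consequences are as follows.

(a) *Writing at any coupling.* Take the single disc $|a|\le R$, and let $U$ consist of constants forming a $\rho$-net of it. Every state in the ball of radius $R$ is then driven to within $2\rho$ of any chosen state in that ball. In particular, every locked state can be reached, whatever the number, width and positions of its ILMs. It suffices that $2\rho$ be smaller than the radius of a ball contained in its basin.

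(b) *Storage of all $2^N$ patterns.* Suppose $|F_0|^2=I[\gamma^2+(\sigma I-\delta)^2]$ has three positive roots $I$. This occurs for an interval of $|F_0|$ when $\sigma\delta>0$ and $|\delta|>\sqrt3\gamma$. The linearization of an uncoupled cell has trace $-2\gamma$ and determinant $d|F_0|^2/dI$. The outer roots therefore give stable amplitudes $\alpha_1$ (background) and $\alpha_2$ (ILM).

These persist at weak coupling, as in Ref. [18]. Indeed, choose quadratic norms in which the one-cell flow contracts on small ellipses $B_1,B_2$ centered at $\alpha_1,\alpha_2$. On any product $\prod_nB_{j_n}$, with the maximum of these norms, the coupling term and its Lipschitz constant are $O(\kappa)$. For $|\kappa|$ below a bound independent of $N$, each product is thus invariant and contracts to one locked state. Take disjoint discs $D_j$ with $B_j$ in their interiors, and take $\rho$ so small that the disc of radius $2\rho$ about $\alpha_j$ lies in $B_j$.

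(c) *Seeding and destruction.* In the setting of (b), the instruction $u=\alpha_2$ seeds an ILM, $u=\alpha_1$ destroys one, and $u=\alpha_{j_n}$ restores whatever the cell held. Any assignment of these to the cells is executed in one pass.

(d) *Displacement.* The instructions $u=\alpha_{j_{n\pm1}}$ copy a neighbor. Together with (c) they move any chosen ILMs one site in either direction, which replaces attraction and repulsion by an impurity.

The proof rests on three lemmas. For use in the next section, they allow a constant terminal amplitude $E\in[0,1]$. The word *uniformly* will mean independently of $N$ and $E$, and $\xi=0$ until the last step.

Let $\mathbf 1=(1,\dots,1)$ and $\mathbf e_1=(1,0,\dots,0)$, and write Eq. (2) as $\dot a=f(a)+F\mathbf 1$. From now on $x+iy$ denotes a single amplitude. A smooth real function $h(x,y)$ defines the on-site Hamiltonian field $X_h(a)_n=i(h_x+ih_y)(a_n)$. All fields used below are uniformly bounded on balls, together with their derivatives.

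Call a field $X$ *available* if, for all $T,R,\rho>0$, one waveform takes $b$ to within $\rho$ of $e^{TX}b$ whenever the $X$-orbit of $b$ stays in the ball of radius $R$ up to time $T$. The waveform must be independent of $b$, $N$ and $E$. Its duration need not be $T$.

**Lemma 2.** For every smooth $h$, the fields $X_h$ and $a\mapsto\mathcal La+i\kappa E\mathbf e_1+X_h(a)$ are available.

*Proof.* A finite sequence of available flows, followed along bounded orbits, can be reproduced to any accuracy. To do so, choose the last waveform first, and use its constant in Eq. (4) to set the accuracy required of the earlier ones.

Positive multiples of available fields are available. So are sums, by iterating

$$e^{tX}e^{tX'}b=b+t(X+X')(b)+O(t^2).$$

If $\pm X$ and $\pm X'$ are available, so are $\pm[X,X']$, by iterating

$$e^{-tX'}e^{-tX}e^{tX'}e^{tX}b=b+t^2[X,X'](b)+O(t^3).$$

These remainders are uniform on balls, so the iterates converge uniformly. Finally, by Gronwall's inequality, a limit of available fields is available if the convergence is uniform on balls.

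The field $f$ is available with $F=0$. A pulse of fixed complex area and vanishing duration gives any translation along $\mathbf 1$. Translating, waiting and translating back therefore makes $f(a+ce^{i\theta}\mathbf 1)$ available for all real $c$ and $\theta$. Put $x_\theta=x\cos\theta+y\sin\theta$. Expanding the quartic Hamiltonian and using $\Delta\mathbf 1=-\mathbf e_1$ gives

$$f(a+ce^{i\theta}\mathbf 1)=c^2\sigma X_{q_\theta}(a)+cZ_\theta(a)+f(a)+\text{const}\cdot\mathbf 1,$$

where

$$q_\theta=x_\theta^2+\tfrac12(x^2+y^2),\qquad Z_\theta=\sigma X_{x_\theta(x^2+y^2)}-i\kappa e^{i\theta}\mathbf e_1 .$$

Subtract the multiple of $\mathbf 1$, divide by $c^2$ and let $c\to\infty$. This shows that $\sigma X_{q_\theta}$ is available. Its flow is linear and periodic, because $q_\theta$ is positive definite, so its negative is available too. The $q_\theta$ span the quadratic forms, so $X_h$ is available for every quadratic $h$.

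Now subtract the $c^2$ term as well, divide by $|c|$ and let $c\to\pm\infty$. This gives $\pm Z_0$. Take the bracket with $X_{x^2}$ twice. The constant field along $\mathbf e_1$ disappears, because $X_{x^2}$ is linear with square zero. Brackets of on-site fields correspond, up to sign, to Poisson brackets, and

$$\{x^2,\{x^2,x(x^2+y^2)\}\}=8x^3 .$$

Hence $\pm X_{x^3}$ are available. The identities

$$\{y^2,x^ky^l\}=-2kx^{k-1}y^{l+1},\qquad \{x^k,x^2y\}=kx^{k+1}$$

then give every polynomial $h$. Approximation in $C^1$ on discs gives every smooth $h$. The second claim follows because $f$ differs from $\mathcal La+i\kappa E\mathbf e_1$ by the field of the Hamiltonian $\sigma|a|^4/4-\delta|a|^2/2$. ∎

**Lemma 3.** Finitely many disjoint closed discs can be translated to any other disjoint positions by a finite sequence of flows $X_h$.

*Proof.* The initial and final lists of centers can be joined by a polygonal path of lists of distinct points. If this path is dilated by a large factor, the discs remain disjoint along it. They also remain disjoint while the initial or the final centers are being dilated. Cut the whole motion into straight steps so short that different discs sweep disjoint regions. For each step, choose a compactly supported $h$ that is linear, with the required gradient, near each swept region. ∎

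Hamiltonian flows preserve area, so they cannot remove accumulated errors. The next lemma uses the damping for that purpose. Fix $r\ge1$ and a finite set of *symbols*

$$P=\{A,3A,9A,\dots,3^{k}A\},\qquad A>Kr+1 .$$

Let $E$ range over a finite subset of $[0,1]$. For $p\in P^N$ set $p_0=E$ and $p_{N+1}=p_N$. The sum $p_{n-1}+p_{n+1}$ determines the unordered pair $\{p_{n-1},p_{n+1}\}$: reduce it modulo $A$, and read the integer quotient in base three.

**Lemma 4.** Let $\Gamma$ be any complex function of a symbol and an unordered pair, and let $\rho>0$. There is a waveform, independent of $N$, $E$ and $p$, that takes every state with $\|a-p\|\le r$ to within $\rho$ of the state with entries $\Gamma(p_n,\{p_{n-1},p_{n+1}\})$.

*Proof.* Three stages of available flows are used, with a small parameter $\tau$.

*Pinning.* The discs of radius $Kr+1$ about the symbols are disjoint. On each of them let $h$ equal $M/2$ times the squared distance from the center, and follow the second field of Lemma 2. While the amplitudes stay in these discs, $b=a-p$ satisfies

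$$\dot b=(\mathcal L+iM)b+w,\qquad w=\mathcal Lp+i\kappa E\mathbf e_1 .$$

The vector $w$ is uniformly bounded. For large $M$, the vector $v=(\mathcal L+iM)^{-1}w$ obeys $\|v\|\le\|w\|/(M-\gamma-4|\kappa|)$. Since $b+v$ solves the homogeneous equation, Lemma 1 gives

$$\|b(t)\|\le Ke^{-\gamma t/2}(r+\|v\|)+\|v\| .$$

Choose $M$ so large that $(K+1)\|v\|<1$ and $\|v\|\le\tau^2/2$. The amplitudes then never leave their discs, and $\|b\|\le\tau^2$ after a time independent of $N$. No smallness of $\kappa$ has been used.

*Sensing.* Follow the same field with $h=0$ for a time $\tau$. Then, uniformly,

$$a_n=(1-\gamma\tau)p_n+i\kappa\tau(p_{n-1}+p_{n+1}-2p_n)+O(\tau^2).$$

The real part of the leading expression determines $p_n$, and its imaginary part then determines the pair of neighbors. The finitely many possible values are separated by at least a constant times $\tau$. For small $\tau$, the amplitudes therefore lie in disjoint discs of radius $O(\tau^2)$, one disc for each combination of a symbol and a pair.

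*Sorting.* For each combination choose a point within $\rho/4$ of its value of $\Gamma$, with all these points distinct and independent of $\tau$. For small $\tau$, Lemma 3 moves the discs to these points, and their radii are below $\rho/4$.

By Lemma 2, a waveform reproduces the three stages with error at most $\rho/2$. ∎

*Proof of Theorem 1.* Let $r$ be one plus the largest radius of the $D_j$. Assign distinct symbols to the records $(j,\text{blank})$ and $(j,u,\ell)$, where $1\le j\le m$, $u\in U$ and the label $\ell$ is an integer modulo 3. Lemmas 2 and 3 give a waveform $W_{\rm in}$ that centers each $D_j$ on the symbol $(j,\text{blank})$, with error at most $1/2$.

Obtain $W_u$ from Lemma 4, with accuracy $1/2$, using the following rule. No cell changes its entry $j$.

1. The cell whose pair of neighbors contains the terminal value takes instruction $u$ and label 1. This is cell 1.
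2. Any other cell with label $\ell$ keeps its label and copies the instruction of the neighbor with label $\ell-1$.
3. Any other blank cell stays blank if both neighbors are blank. If exactly one neighbor carries $(u',\ell)$, the cell takes $(u',\ell+1)$.

The remaining cases, and the ambiguous ones, never occur and are assigned arbitrarily. The rule does not distinguish left from right, so Lemma 4 applies.

By induction, after $k\le N$ steps each cell $n\le k$ has label $n\bmod3$ and holds the instruction entered at step $k-n+1$. The other cells are blank. After $N$ steps cell $n$ holds $u_n$.

Each cell can now identify its left neighbor, which is either the terminal or the one with label $\ell-1$. Thus $u_n(j_{n-1},j_n,j_{n+1})$ is a function of the cell's symbol and its unordered pair of neighbors. Lemma 4 with accuracy $\rho/2$ supplies $W_{\rm out}$.

Only finitely many waveforms occur. By Eq. (4) there is an $\eta>0$ such that a disturbance $\|\xi\|\le\eta$ changes the outcome of each by at most $\min(1,\rho)/2$. Every step before the last then ends within $r$ of the correct word of symbols, which is the hypothesis of the next step. Errors therefore do not accumulate. Lemma 1 gives $R_*$. ∎

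**Control of ILMs with weak end pulses**

The information can also be sent from the edge of the lattice, as in Ref. [4]. The driver then serves as a clock, and a single end is sufficient.

**Theorem 2.** Assign distinct amplitudes $E_u\in(0,1]$, as small as desired, to the instructions. There are a single waveform $W$ and a smooth pulse shape $0\le\chi(t)\le1$, both independent of $N$, such that Theorem 1 holds with each $W_u$ replaced by $W$ together with the end pulse $E(t)=E_u\chi(t)$.

*Proof.* Apply Lemma 4 with terminal values $0$ and $E_u$, $u\in U$. In rule 1, let cell 1 read its instruction from the terminal value. The rule no longer depends on $u$, so one waveform implements it. Keep $E=0$ during $W_{\rm in}$ and $W_{\rm out}$.

Take $\chi$ to vanish near the ends of the waveform and to equal 1 except on two short intervals. By Eq. (4), replacing $E_u$ with $E_u\chi$ has an arbitrarily small effect. Construct $W$ with accuracy $1/4$ and allow $1/4$ for this effect. The rest of the proof is unchanged. ∎

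The tolerance $\eta$ depends on the chosen pulse amplitudes, but not on $N$. The pulses never have to cross the line, because the driver regenerates the signal at every cell.

Both theorems carry over to the circuit itself.

**Corollary.** There is an $\varepsilon_0>0$, independent of $N$, such that Theorems 1 and 2 hold for Eq. (1), in the variables of Proposition 1, whenever $\varepsilon<\varepsilon_0$. In the setting of (b), the circuit under the holding drive then converges to an attracting solution with the period of the driver and the prescribed pattern of ILMs.

*Proof.* The signals and their derivatives are bounded independently of $N$. Choose $\varepsilon_0$ so that Proposition 1 gives $\|\xi\|\le\eta$ on the ball of radius $R_*+1$. The solution cannot reach the boundary of that ball. If it did, continuing it with $\xi=0$ would contradict the bound $R_*$. The theorems therefore apply.

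Under the holding drive, $\xi$ is periodic and $O(\varepsilon)$ in $C^1$. After reducing $\varepsilon_0$, independently of $N$, the products of ellipses in (b) remain invariant and contracting. The period map then has a unique attracting fixed point in each of them. ∎

The same argument captures any locked state in (a). In that case $\rho$ and $\varepsilon_0$ depend on the size and the stability margin of the state.

**Limits set by speed and symmetry**

The order of the writing time cannot be improved with bounded signals, even if both ends are used. The estimate is of Lieb–Robinson type[19].

**Proposition 2.** Start Eq. (2) from rest with $|F|\le F_*$. Allow additional forces of size at most $F_*$ on cells 1 and $N$, including the terminal signal, and no other disturbance. Put $R=4KF_*/\gamma$ and $\beta=\gamma+|\delta|+3|\sigma|R^2+4|\kappa|$. If $k=\min(n-1,N-1-n)\ge1$, then

$$|a_{n+1}(t)-a_n(t)|\le2R\,(\beta t)^k/k! .$$

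*Proof.* Lemma 1 gives $\|a\|\le R$. For $2\le n\le N-2$ the forces cancel from the equation for $d_n=a_{n+1}-a_n$, so

$$|\dot d_n|\le\beta\max(|d_{n-1}|,|d_n|,|d_{n+1}|).$$

Integrate $k$ times, using $d(0)=0$ and $|d_n|\le2R$. ∎

A contrast $c$ between neighboring cells thus needs a time of at least $(k/e\beta)(c/2R)^{1/k}$. At the center of the line this grows in proportion to $N$.

The different terminations also matter, since a uniform driver preserves any mirror symmetry. The exact condition can be given for every finite network. Replace $\kappa\Delta$ in Eq. (2) by a real symmetric matrix $H$, which may include static impurities, and set $E=\xi=0$. A partition of the cells is *equitable* if the subspace $\mathcal V$ of states constant on each class is invariant under $H$.

**Theorem 3.** The uniform driver can take every state arbitrarily close to every other state if and only if the only equitable partition is the one into single cells.

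*Proof.* For any other equitable partition, $\mathcal V$ is a proper subspace that is invariant under every drive. This is the familiar synchrony obstruction[20].

Conversely, Lemma 2 holds for the fixed network. The Euclidean energy estimate replaces Lemma 1, and the constant term of $Z_\theta$ becomes $ie^{i\theta}H\mathbf 1$. Let $\mathcal R$ be the closure of the set reachable from a given state. It is invariant under available flows.

Choose a point of $\mathcal R$ with the largest number of distinct entries, and let $\mathcal V$ belong to its partition into equal entries. Lemma 3 and closedness give $\mathcal V\subset\mathcal R$. Suppose $H\mathcal V\not\subset\mathcal V$. Then a generic $b\in\mathcal V$ has different values on different classes and satisfies $Hb\notin\mathcal V$. For small $\tau>0$, the state $e^{\tau(-\gamma+iH)}b\in\mathcal R$ keeps the classes apart and splits at least one of them. This contradicts maximality. The partition is therefore equitable, so it consists of single cells and $\mathcal R=\mathbb C^N$. ∎

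For example, a ring with one static impurity fails this test by mirror symmetry. A ring with two unequal, nonzero detunings on adjacent cells passes it. The row sums of $H$ isolate those two cells, and invariance under $H$ then isolates the others in turn. A related reflection criterion is known for globally controlled qubit chains[21]. Theorem 3 makes no claim of uniformity in $N$.

**Summary**

The external creation and destruction of single ILMs reported in Ref. [4] has been extended in theory to arbitrary patterns in lossy lines of arbitrary length. The control enters through the uniform driver alone, or through weak pulses at one end of a clocked line. Its amplitude and its tolerance to bounded disturbances are independent of the length, and its duration has the optimal order. Theorems 1–3 concern only the driven, damped discrete nonlinear Schrödinger equation, so they apply to other resonator arrays with this envelope description.

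The waveforms are built from nested product formulas and have not been optimized. They may be very strong and long, and $\eta$ and $\varepsilon_0$ may be very small. No claim is made for the component values of Ref. [4], and no experiment or simulation is reported. Stored ILMs are held as coded amplitudes during a pass and are restored at its end. Finding short waveforms of moderate amplitude that implement Lemma 4 is the remaining step toward an experiment.
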